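# A short proof of the power-saving count of simple closed geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin, Mirzakhani and Mohammadi counted the simple closed geodesics of a given type on a negatively curved surface with a power-saving error term. We give a short proof of their theorem. A mapping class group orbit defines a horocycle-invariant measure that is dominated by a lattice measure, and a telescoping identity shows that every such measure equidistributes at a polynomial rate. The dynamical input is the spectral gap for the Masur–Veech measure, of which we also give a short proof.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, let $\Gamma$ be its mapping class group, and put $d=6g-6$. For a Riemannian metric $X$ of negative curvature on $S$ and a rational multicurve $\gamma_0$, set
$$s_X(\gamma_0,L)=\#\{\gamma\in\Gamma\gamma_0:\ \ell_X(\gamma)\le L\}.$$

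Mirzakhani [M2] proved that $s_X(\gamma_0,L)/L^d$ has a positive limit when $X$ is hyperbolic. Erlandsson, Parlier and Souto [EPS] treated general metrics. The error term is due to Eskin, Mirzakhani and Mohammadi.

**Theorem 1** ([EMM, Theorem 1.1]). *There is $\kappa=\kappa(g)>0$ such that, for all $X$ and $\gamma_0$ as above,*
$$s_X(\gamma_0,L)=n_{\gamma_0}(X)L^{d}+O_{X,\gamma_0}(L^{d-\kappa}),\qquad n_{\gamma_0}(X)>0.$$

To my knowledge, theirs is the only proof in the literature. It starts from exponential mixing of the Teichmüller flow [AGY, AR, AG] and counts intersections of an expanding horosphere with a centre-stable leaf. This requires quantitative hyperbolicity and non-divergence estimates, the Eskin–Mirzakhani–Rafi bound for trajectories in the thin part, and a decomposition of the noncompact horosphere.

We deduce Theorem 1 from the following statement about the space $\mathcal{ML}$ of measured laminations and its Thurston measure $\mu_{\rm Th}$.

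**Theorem 2.** *There is $\eta=\eta(g)>0$ with the following property. For every nonempty $\Gamma$-invariant set $A$ of nonzero integral multicurves there is $c_A>0$ such that*
$$N_L(f):=L^{-d}\sum_{\alpha\in A}f(\alpha/L)=c_A\,\mu_{\rm Th}(f)+O_K\big(\|f\|_{\rm Lip}L^{-\eta}\big)$$
*for all $L\ge1$ and all Lipschitz $f$ supported in a compact set $K\subset\mathcal{ML}\setminus\{0\}$. The implied constant does not depend on $A$.*

**What is new.**

1. Sections 3–5 derive both theorems from the spectral gap and classical facts about laminations and flat surfaces. They use none of the four additional tools listed above. The main step is Proposition 4. The uniformity in $A$ is a by-product.
2. Section 6 reproves the spectral gap by a compactness argument. Its dynamical inputs are ergodicity, the Eskin–Masur function and Forni's inequality for the Hodge norm. Thus the exponential mixing theorems are not needed either. A reader who accepts them, as [EMM] does, can stop after Section 5.

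The qualitative principle behind Proposition 4 is that domination by a lattice, together with ergodicity, forces equidistribution. It is due to Mirzakhani [M2], and Delecroix, Goujard, Zograf and Zorich [DGZZ] applied it to the horocycle action on square-tiled surfaces. We make it quantitative.

## 2. Standard background

### Laminations

We use the following facts [FLP, PH].

- The positive weight systems on a maximal train track form an open cone chart of $\mathcal{ML}$. In it, integral multicurves are the integer points and $\mu_{\rm Th}$ is Lebesgue measure.
- Changes of chart and elements of $\Gamma$ are piecewise linear and preserve $\mu_{\rm Th}$.
- The projectivization of $\mathcal{ML}$ is compact, and all $\Gamma$-orbits in it are dense. Hence finitely many translates of any nonempty open cone cover $\mathcal{ML}\setminus\{0\}$.

The norm $\|f\|_{\rm Lip}$ is the supremum of $|f|$ plus its Lipschitz constant, for a fixed metric locally bi-Lipschitz to the charts. The length $\ell_X$ extends to a continuous homogeneous function on $\mathcal{ML}$ that is positive away from $0$ [Bo, Ot].

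### Flat surfaces

Let $\widetilde{\mathcal Q}$ be the manifold of marked holomorphic quadratic differentials on $S$ with simple zeros and arbitrary area. The group $\Gamma$ acts properly discontinuously and commutes with $G=\mathrm{SL}_2(\mathbb R)$. Put $\mathcal Q=\widetilde{\mathcal Q}/\Gamma$. We identify functions on $\mathcal Q$ with $\Gamma$-invariant functions on $\widetilde{\mathcal Q}$.

Triangulate a surface by saddle connections, with edge vectors $(x_e,y_e)$. The vectors $x=(x_e)$ and $y=(y_e)$ satisfy the same linear equations, one for each triangle. Identify the solution space with $\mathbb R^d$ so that the integer solutions form $\mathbb Z^d$. This gives local *period coordinates* $(x,y)\in\mathbb R^d\times\mathbb R^d$.

Changes of coordinates are locally of the form $(x,y)\mapsto(Mx,My)$ with $M\in\mathrm{GL}_d(\mathbb Z)$. The area is a bilinear form $\omega(x,y)$, and $G$ acts linearly on the pair $(x,y)$. We use the elements
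$$u(x,y)=(x,\,x+y),\qquad a_t(x,y)=(e^tx,\,e^{-t}y),$$
and the rotations $k_\theta$.

Let $\lambda(q)\in\mathcal{ML}$ be the vertical measured foliation of $q$. The map $\lambda$ is continuous and $\Gamma$-equivariant, and
$$\lambda(uq)=\lambda(q),\qquad \lambda(a_tq)=e^t\lambda(q).$$

We need one particular chart. Fix a triangulated surface with no horizontal or vertical saddle connection. Nearby, the widths $|x_e|$ are linear in $x$. They are the weights of $\lambda(q)$ on the maximal train track dual to the triangulation, whose switch conditions are the triangle equations (see [M3, §4]). Likewise the $|y_e|$ are weights for the horizontal foliation. Rescaling $x$ and $y$ separately preserves this description. So we have a period chart
$$U\times V\subset\widetilde{\mathcal Q},\qquad \lambda(x,y)=x,\tag{1}$$
where $U,V\subset\mathbb R^d$ are open convex cones and $U$ is also part of a train track chart of $\mathcal{ML}$.

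### Measures

A $\Gamma$-invariant Radon measure $\nu$ on $\widetilde{\mathcal Q}$ induces a measure on $\mathcal Q$, also written $\nu$. It is characterized by
$$\int_{\mathcal Q}\sum_{\mathbf g\in\Gamma}F\circ\mathbf g\;d\nu=\int_{\widetilde{\mathcal Q}}F\,d\nu.\tag{2}$$
For $L\ge1$, the formulas
$$m=dx\,dy,\qquad m_L=\Big(L^{-d}\sum_{x\in L^{-1}\mathbb Z^d}\delta_x\Big)\otimes dy$$
do not depend on the period chart. Both measures are invariant under $\Gamma$ and under the shear $u$.

Dilation identifies the level set $\mathcal Q_s=\{\omega=s\}$ with $\mathcal Q_1$, and $m$ is a constant multiple of $s^{d-1}ds\,d\mu$. By Masur and Veech [Ma, Ve], we may take $\mu$ to be a probability measure, and it is $G$-ergodic. Means over $\mathcal Q_s$ refer to $\mu$.

### Lipschitz functions

Following [AGY], give a tangent vector $v$ at $q$ the norm
$$\|v\|_q=\sup_\sigma\frac{|v(\sigma)|}{|\sigma|}.$$
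Here $\sigma$ runs over the saddle connections, $|\sigma|$ is the length of $\sigma$, and $v(\sigma)$ is the derivative of its holonomy vector.

This norm is locally comparable to the Euclidean norm $|v|$ in period coordinates. The edges of the triangulation give the lower bound. For the upper bound, $v$ deforms each triangle affinely at rate $O(|v|)$, so $|v(\sigma)|\ll|v||\sigma|$.

Write $\|\phi\|=\sup|\phi|+\mathrm{Lip}(\phi)$ for the resulting path metric. Directly from the definition, rotation orbits have unit speed, and
$$\|\phi\circ h\|\le\|h\|^2\|\phi\|\qquad(h\in G),\tag{3}$$
where $\|h\|=\|h^{-1}\|$ is the operator norm.

If $\phi$ is supported in a compact set $K\subset\mathcal Q$, then
$$|m_L(\phi)-m(\phi)|\ll_K\|\phi\|/L.\tag{4}$$
Indeed, after a fixed finite partition of unity on $K$, this is the error in a Riemann sum of mesh $1/L$.

### The spectral gap

**Theorem 3** (Avila–Resende [AR], extending [AGY]). *The representation of $G$ on the space $L^2_0(\mathcal Q_1,\mu)$ of mean-zero functions has no almost invariant vectors.*

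We reprove this in Section 6. We combine it with a classical fact [Co, CHH]; see also [Ra]. If a unitary representation of $G$ has no almost invariant vectors, there is $\delta\in(0,1)$ such that
$$|\langle hv,w\rangle|\ll\|h\|^{-\delta}$$
uniformly over $h\in G$ and unit $\mathrm{SO}(2)$-eigenvectors $v,w$. In particular, $G$ is mixing on $\mathcal Q_1$.

The rotational Fourier components $\phi_n$ of a Lipschitz function satisfy $\sum n^2\|\phi_n\|_2^2\le\|\phi\|^2$, so $\sum\|\phi_n\|_2\ll\|\phi\|$. Hence, if a real function $\phi$ has mean zero on $\mathcal Q_s$, then
$$\Big|\int_{\mathcal Q_s}(\phi\circ u^j)\,\phi\,d\mu\Big|\ll(1+|j|)^{-\delta}\|\phi\|^2\qquad(j\in\mathbb Z).\tag{5}$$
Here $\delta$ depends only on $g$. We shall take $\eta=\delta/8$ and $\kappa=\delta/16$.

## 3. The main estimate

**Proposition 4.** *Let $\nu$ be a $u$-invariant measure on $\mathcal Q$ with $0\le\nu\le m_L$. Let $\phi$ be a real Lipschitz function, supported in a compact set $K$, with mean zero on every $\mathcal Q_s$. Then*
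$$|\nu(\phi)|\ll_K\|\phi\|L^{-\eta}.$$

*Proof.* Assume $\|\phi\|=1$, and put $\Sigma_n=\sum_{j=0}^{n-1}\phi\circ u^j$. These functions have compact support. For any integer $T\ge1$, invariance and domination give
$$T|\nu(\phi)|=|\nu(\Sigma_T)|\le m_L(|\Sigma_T|).\tag{6}$$

We want to replace $m_L$ by $m$. We cannot apply (4) directly, because the support of $\Sigma_T$ grows with $T$. Instead consider
$$D_n=|\Sigma_{n+1}|-|\Sigma_n\circ u|=|\phi+\Sigma_n\circ u|-|\Sigma_n\circ u|.$$
This function vanishes wherever $\phi$ does, so it is supported in $K$. By (3), $\|D_n\|\ll(n+1)^3$. Since $m_L$ and $m$ are $u$-invariant, the integrals of the $D_n$ telescope. Thus (4) gives
$$m_L(|\Sigma_T|)-m(|\Sigma_T|)=\sum_{n=0}^{T-1}\big(m_L(D_n)-m(D_n)\big)=O_K(T^4/L).\tag{7}$$

On each level set, (5) gives
$$\int_{\mathcal Q_s}\Sigma_T^2\,d\mu\ll\sum_{0\le i,j<T}(1+|i-j|)^{-\delta}\ll T^{2-\delta}.$$
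Since $u$ preserves area, $\Sigma_T$ vanishes outside a bounded range of areas that depends only on $K$. Cauchy–Schwarz therefore gives $m(|\Sigma_T|)\ll_K T^{1-\delta/2}$. Together with (6) and (7), this yields
$$|\nu(\phi)|\ll_K T^{-\delta/2}+T^3/L.$$
Take $T=\lceil L^{1/4}\rceil$. ∎

## 4. Proof of Theorem 2

Let $\nu_L$ be the restriction of $m_L$ to the set $\{q:L\lambda(q)\in A\}$. This set is invariant under $\Gamma$ and $u$, so Proposition 4 applies to $\nu_L$. In the chart (1),
$$\nu_L=\Big(L^{-d}\sum_{\alpha\in A\cap U}\delta_{\alpha/L}\Big)\otimes dy.$$

**Step 1: lifting test functions.** Fix a nonzero smooth function $b\ge0$ on $V$ that is invariant under scaling and has compact support modulo scaling. Fix $\rho\ge0$ in $C_c^\infty(0,\infty)$ with $\rho=1$ on $[1,2]$. For a real Lipschitz function $f$ supported in a compact set $K\subset U$, define
$$F(x,y)=f(x)\,\frac{b(y)\rho(\omega(x,y))}{\int_V b(y')\rho(\omega(x,y'))\,dy'},\qquad \hat f=\sum_{\mathbf g\in\Gamma}F\circ\mathbf g.$$
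The denominator is smooth and positive. The function $F$ is supported in a compact subset of $U\times V$ that depends only on $K$, so $\|\hat f\|\ll_K\|f\|_{\rm Lip}$. Since $\int F(x,y)\,dy=f(x)$, formula (2) gives
$$\nu_L(\hat f)=N_L(f).\tag{8}$$

For each $x$, homogeneity shows that $y\mapsto\omega(x,y)$ pushes $b(y)\,dy$ to a multiple of $s^{d-1}ds$. Hence $\omega$ pushes $F\,dx\,dy$ to $\mu_{\rm Th}(f)$ times the probability measure proportional to $\rho(s)s^{d-1}ds$. Comparing with the decomposition of $m$, we get
$$\int_{\mathcal Q_s}\hat f\,d\mu=C\rho(s)\,\mu_{\rm Th}(f),\tag{9}$$
where $C>0$ is independent of $f$ and $s$.

**Step 2: the main term.** Fix a Lipschitz function $f_0\ge0$ with compact support in $U$ and integral $1$. Put $c(L)=N_L(f_0)$. By (9), Proposition 4 applies to the lift of $f-\mu_{\rm Th}(f)f_0$. By (8), it gives
$$N_L(f)=c(L)\,\mu_{\rm Th}(f)+O_K\big(\|f\|_{\rm Lip}L^{-\eta}\big).$$
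Take $f=r^{-d}f_0(\cdot/r)$ with $1\le r\le2$. The formula becomes $c(rL)=c(L)+O(L^{-\eta})$, uniformly in $r$. Summing a geometric series shows that $c(L)$ has a limit $c_A$, and that $c(L)=c_A+O(L^{-\eta})$.

This proves the formula of Theorem 2 for functions supported in $U$. By $\Gamma$-invariance it holds, with the same $c_A$, in every translate of $U$. A Lipschitz partition of unity then gives it for every compact $K\subset\mathcal{ML}\setminus\{0\}$. No implied constant so far depends on $A$.

**Step 3: positivity.** This is a qualitative form of Margulis's thickening argument. The element $h_L=a_{-\log L}$ pushes $\nu_1$ to $\nu_L$. Since projective orbits are dense, there is $\alpha\in A\cap U$. Choose a closed ball $B'\subset V$ on which $1<\omega(\alpha,\cdot)<2$. The compact set $\{\alpha\}\times B'$ meets only finitely many of its $\Gamma$-translates, so
$$c(L)=\nu_1(\hat f_0\circ h_L)\ge\frac{c'}{\operatorname{vol}B'}\int_{B'}\hat f_0\big(h_L(\alpha,y)\big)\,dy$$
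with $c'>0$ independent of $L$.

The map $h_L$ does not expand tangent vectors of the form $v=(\dot x,0)$: it divides $|v(\sigma)|$ by $L$ and divides $|\sigma|$ by at most $L$. Let $B$ be the ball of small radius $\varepsilon$ about $\alpha$. Replacing $\alpha$ by any $x\in B$ therefore changes the integrand by $O(\varepsilon)$, uniformly in $L$.

For small $\varepsilon$, all areas in $B\times B'$ lie in $[1,2]$. By (9) and mixing on each level set, the average of $\hat f_0\circ h_L$ over $B\times B'$ tends to $C$ as $L\to\infty$. Hence $c_A\ge c'(C-O(\varepsilon))$, which is positive for small $\varepsilon$. ∎

## 5. Proof of Theorem 1

The next lemma is due to Mirzakhani [M1] for hyperbolic metrics and to Rafi (see [EMM]) in general. We include the surgery proof.

**Lemma 5.** *The function $\ell_X$ is convex in each maximal train track chart. Hence it is locally Lipschitz on $\mathcal{ML}\setminus\{0\}$.*

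*Proof.* By continuity and homogeneity, it suffices to show $\ell_X(x+x')\le\ell_X(x)+\ell_X(x')$ for integer weights. Realize $x,x'$ by embedded multicurves $\alpha,\alpha'$ transverse to the ties of a neighbourhood of the track, with as few mutual crossings as possible.

They bound no bigon. Indeed, the ties extend to a foliation with one singularity of index $-1/2$ in each complementary triangle. By the index formula, an innermost bigon would contain no singularity and would be swept out by ties joining its two sides. Exchanging the sides would remove two crossings.

It follows that lifts of $\alpha$ and $\alpha'$ to the universal cover cross at most once [FM, §1.2], and when they do, so do the corresponding $X$-geodesics. Send each crossing to the crossing of these geodesics. This weakly preserves the order of crossings along every lift, because the lifts of the other multicurve are pairwise disjoint. Extend equivariantly, mapping each lift monotonically onto its geodesic.

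We obtain a map of the graph $\alpha\cup\alpha'$ into $X$ that is homotopic to the inclusion and has length $\ell_X(x)+\ell_X(x')$. Smoothing every crossing transversely to the ties gives the multicurve with weights $x+x'$. It traverses each edge of the graph once, which proves the inequality. ∎

Since $s_X(\gamma_0,L)=s_X(p\gamma_0,pL)$ for every positive integer $p$, we may assume that $\gamma_0$ is integral. Let $A=\Gamma\gamma_0$ and $v_X=\mu_{\rm Th}\{\ell_X\le1\}\in(0,\infty)$.

For $0<\varepsilon\le1/4$, choose functions $0\le\psi_-\le\mathbf 1_{(1/2,1]}\le\psi_+\le1$ that are $\varepsilon^{-1}$-Lipschitz and agree outside the $\varepsilon$-neighbourhood of $\{1/2,1\}$. The functions $\psi_\pm\circ\ell_X$ are supported in a fixed compact subset of $\mathcal{ML}\setminus\{0\}$. By Lemma 5, their Lipschitz norms are $O_X(\varepsilon^{-1})$. By homogeneity, their integrals are $(1-2^{-d})v_X+O_X(\varepsilon)$.

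Apply Theorem 2 to both functions, with $\varepsilon=L^{-\eta/2}/4$. For $L\ge1$ we get
$$s_X(\gamma_0,L)-s_X(\gamma_0,L/2)=c_Av_X(1-2^{-d})L^d+O_X(L^{d-\eta/2}).$$
Sum this over $L,L/2,L/4,\dots$, stopping when the argument falls below $1$. The remaining count is $O_X(1)$. This proves Theorem 1, with $n_{\gamma_0}(X)=c_Av_X>0$ and $\kappa=\eta/2$. ∎

## 6. A short proof of the spectral gap

Almost invariant functions would have to escape into the cusp or oscillate faster and faster. We exclude both. The use of the Eskin–Masur function follows [AG]. DeWitt and Dolgopyat [DD] derive essential spectral gaps on closed manifolds from the action on covectors, and our treatment of oscillation is in that spirit.

Besides ergodicity, we use three results.

**(a) The Eskin–Masur function** ([EM]; [At, Lemma 2.10]). There are a proper rotation-invariant function $W:\mathcal Q_1\to[1,\infty)$ and constants $t_0,b_0>0$ such that, for all $q$,
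$$\frac1{2\pi}\int_0^{2\pi}W(a_{t_0}k_\theta q)\,d\theta\le\tfrac14W(q)+b_0.$$

**(b) Forni's inequality** ([Fo, §2]; [FMZ, §2]). View the period coordinates $x,y$ as odd real cohomology classes on the orientation double cover. The Hodge-orthogonal complement of their span is also its symplectic complement, so it is constant along the $a_t$-orbit. For every $z\ne0$ in this complement, the Hodge norm satisfies
$$\Big|\frac d{dt}\log\|z\|_{{\rm H},a_tq}\Big|<1.$$

**(c) Microlocal defect measures** [Ge, Ta]. Let $M$ be a manifold with a smooth volume, and let $S^*M$ be its bundle of cotangent rays. Suppose $f_n\to0$ weakly in $L^2_{\rm loc}(M)$. After passing to a subsequence, there is a positive Radon measure $\Theta$ on $S^*M$ such that
$$\langle Rf_n,f_n\rangle\to\int\operatorname{sym}(R)\,d\Theta$$
for every compactly supported classical pseudodifferential operator $R$ of order zero, with principal symbol $\operatorname{sym}(R)$.

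Two consequences of (c) will be used. Taking $R$ to be a multiplication operator shows that $\Theta$ projects to the vague limit of $|f_n|^2\,d\mathrm{vol}$. Conjugating $R$ by a volume-preserving diffeomorphism $h$ transforms its symbol by the cotangent action of $h$. So $\Theta$ is $h$-invariant whenever $f_n\circ h-f_n\to0$ in $L^2_{\rm loc}$.

**Lemma 6.** *The space $S^*\mathcal Q_1=S^*\widetilde{\mathcal Q}_1/\Gamma$ carries no nonzero finite $G$-invariant measure.*

*Proof.* The tangent bundle has an $a_t$-invariant splitting $E^+\oplus E^0\oplus E^-$, where
$$E^+=\{(\dot x,0):\omega(\dot x,y)=0\},\qquad E^0=\mathbb R\,(x,-y),\qquad E^-=\{(0,\dot y):\omega(x,\dot y)=0\}.$$
Give $E^\pm$ the Hodge norm, and give the flow vector $(x,-y)$ length one.

For a vector in $E^+$, write $\dot x=ry+z$ with $z$ orthogonal to $x$ and $y$. Its image under $a_t$ has the orthogonal components $e^try$ and $e^tz$. The first has Hodge norm $e^{2t}\|ry\|_{{\rm H},q}$. The norm of the second is strictly increasing by (b), unless $z=0$. So the flow strictly lengthens every nonzero vector of $E^+$. Symmetrically, it strictly shortens every nonzero vector of $E^-$.

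Let $\xi_+,\xi_0,\xi_-$ be the restrictions of a covector to the three subbundles. When nonzero, their norms are respectively strictly decreasing, constant and strictly increasing along the flow. If two of them are nonzero, the ratio of their norms is strictly monotone, so the ray of the covector is not recurrent.

By Poincaré recurrence, a finite invariant measure is thus supported on the union of four disjoint closed sets. These are $Z_+$ and $Z_-$, where only $\xi_+$ or only $\xi_-$ is nonzero, and $Z_0^+$ and $Z_0^-$, where only $\xi_0$ is nonzero and is positive or negative on the flow vector.

The support of a nonzero $G$-invariant measure contains a rotation orbit. This orbit is connected, so it lies in just one of the four sets. But the quarter turn $(x,y)\mapsto(-y,x)$ exchanges $E^+$ with $E^-$ and reverses the flow. It therefore exchanges $Z_+$ with $Z_-$ and $Z_0^+$ with $Z_0^-$, a contradiction. ∎

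*Proof of Theorem 3.* Suppose that $f_n\in L^2_0(\mathcal Q_1)$ are unit vectors with $\|f_n\circ h-f_n\|_2\to0$, uniformly for $h$ in compact subsets of $G$. Every weak limit is invariant and has mean zero. By ergodicity, $f_n\to0$ weakly.

We first show that not all the mass escapes. Put $Pf(q)=\mathbb E f(hq)$, where $h=k_\theta a_{t_0}k_{\theta'}$ with independent uniform angles. By (a), $PW\le W/2$ outside some compact set $K$. Integrate the inequality
$$2|f(q)f(hq)|\le|f(q)|^2\,\frac{W(hq)}{W(q)}+|f(hq)|^2\,\frac{W(q)}{W(hq)}$$
over $q$ and $h$. Since $h$ and $h^{-1}$ have the same law, every $f\in L^2$ that vanishes on $K$ satisfies
$$|\langle Pf,f\rangle|\le\int|f|^2\,\frac{PW}{W}\,d\mu\le\tfrac12\|f\|_2^2.$$
As $\|P\|\le1$ and $\langle Pf_n,f_n\rangle\to1$, it follows that $\liminf\int_K|f_n|^2\,d\mu>0$.

Now apply (c) to the lifts of the $f_n$ to $\widetilde{\mathcal Q}_1$. The defect measure is invariant under $\Gamma$ and $G$, so it descends to a $G$-invariant measure on $S^*\mathcal Q_1$. Its projection is a vague limit of the probability measures $|f_n|^2\mu$. It is therefore finite, and it is nonzero by the previous paragraph. This contradicts Lemma 6. ∎
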